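\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kP}{\mathcal{P}}
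\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title[Dimension of compactified Jacobians]{Singular curves and the dimension of compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest possible dimension of the compactified Jacobian of an integral projective curve of arithmetic genus $g$. It equals $\lfloor (g+1)^2/4\rfloor$. We solve the same problem for torsion free sheaves of every rank, describe the extremal curves, and find the optimal bounds for Gorenstein curves and for curves with points of bounded multiplicity. For Arf singularities we give an exact formula.

The same method shows that the optimal exponent in a bound for the number of ideal classes of an order, in terms of its index in the ring of integers of a fixed number field of degree $n\ge 2$, is $\lfloor n^2/4\rfloor/(n-1)$.
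\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an integral projective curve of arithmetic genus $g\ge 2$ over an algebraically closed field $\kk$ of any characteristic. Denote by $\kM_X(r,d)$ the stack of torsion free sheaves of rank $r\ge1$ and degree $d$ on $X$, by $M^s_X(r,d)$ the moduli space of stable ones, and by $\overline{J}(X) = M^s_X(1,0)$ the \emph{compactified Jacobian}.

When the singularities of $X$ are planar, $\overline{J}(X)$ is irreducible of dimension $g$, by a theorem of Altman, Iarrobino and Kleiman \cite{aik}; see Rego \cite{re2} for higher rank. In all other cases $\overline{J}(X)$ is reducible \cite{re1,kk}, and its dimension can exceed $g$. Rego's parametrization of local modules by points of a Grassmannian \cite{re1} gives an upper bound quadratic in $g$. How large can the dimension actually be? As far as we know, this has not been determined even in rank one. We give the answer in every rank.

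\medskip
\noindent
1.~For every curve $X$ we have
$$
\dim \overline{J}(X) \le \fl{\frac{(g+1)^2}{4}}
\quad\mbox{and}\quad
\dim M^s_X(r,d) \le r^2(g-1)+1+\fl{\frac{r^2(g-1)^2}{4}}.
$$
These bounds are attained for all $g$, $r$ and $d$. Except when $(r,g)=(1,2)$, equality holds if and only if $X$ has a point of multiplicity $g+1$ (Theorem \ref{T:main}).

\medskip
\noindent
2.~For every $m\ge 2$ we find the maximum of $\dim\kM_X(r,d)$ over the curves of genus $g$ whose points have multiplicity at most $m$ (Theorem \ref{T:mult}). For fixed $m$ and $r$ it grows linearly in $g$.

\medskip
\noindent
3.~Over the \emph{Gorenstein} curves of genus $g$, the maximum of $\dim\overline{J}(X)$ is $\max\bigl(g,\lfloor g^2/4\rfloor\bigr)$. Theorem \ref{T:Gor} gives the maximum in every rank.

\medskip
\noindent
4.~If all singularities of $X$ are \emph{Arf} (for instance, if $X$ is seminormal), then
$$
\dim \kM_X(r,d) = r^2(g-1)+\sum_i \fl{\frac{r^2(m_i-2)^2}{4}},
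$$
where $m_i$ are the multiplicities of the singular points of $X$, including the infinitely near ones (Corollary \ref{C:Arf}).

\medskip
\noindent
5.~Let $K$ be a number field of degree $n\ge 2$ with ring of integers $\tO$. For an order $O\subset\tO$, let $H(O)$ be the number of isomorphism classes of nonzero ideals of $O$, invertible or not. Then
$$
\limsup_{[\tO:O]\to\infty}\ \frac{\log H(O)}{\log\,[\tO:O]} = \frac{\lfloor n^2/4\rfloor}{n-1}
$$
(Theorem \ref{T:arith}). The invertible ideals alone account only for the exponent $1$.

\medskip
\noindent
The general upper bound comes from counting lattices together with a free sublattice. The results on Gorenstein and Arf singularities are obtained by following a lattice along the chain of overrings $O\subset\End_O(\idm)\subset\dots\subset\tO$.

\section{Local description of lattices}\label{S:local}

By a \emph{curve singularity} we mean a finite product $O$ of complete reduced Noetherian local $\kk$--algebras of Krull dimension one with residue field $\kk$. We write $\tO$ for its normalization, $C$ for the conductor and $\delta=\delta(O)=\dim_\kk\tO/O$. If $O$ is local with maximal ideal $\idm$, its multiplicity is $m=\dim_\kk \tO/\idm\tO$. Since $\kk$ is infinite, there is then an element $t\in\idm$ with $t\tO=\idm\tO$.

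\begin{definition}
Let $Z_r(O)$ be the set of $O$--submodules $M\subseteq\tO^r$ such that $\tO M=\tO^r$, and let $Z_r^j(O)$ consist of those with $\dim_\kk\tO^r/M=j$.
\end{definition}

Every such $M$ contains $CM=C\tO M=C^{\oplus r}$. Hence $Z_r^j(O)$ is a locally closed subset of a Grassmannian of $(\tO/C)^r$. Varieties of this kind go back to Rego \cite{re1}; see also \cite{gp,bh}. We put
$$
d_r(O)=\dim Z_r(O)\quad\mbox{and}\quad \eps_r(O)=d_r(O)-r^2\delta(O),
$$
and call $\eps_r(O)$ the \emph{excess} of $O$ in rank $r$. Both numbers are additive with respect to products of rings. They vanish if $O$ is regular or $r=0$.

In the rest of this section $O$ is local and singular, and $r\ge 1$. Then $C$ lies in the radical of $\tO$, so $\GL_r(\tO)$ maps onto the algebraic group $G_r=\GL_r(\tO/C)$. This group acts on $Z_r(O)$.

\begin{lemma}\label{L:orbits}
Let $M\in Z_r(O)$.
\begin{itemize}
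\item The $r$--tuples in $M/C^{\oplus r}$ which form a basis of $(\tO/C)^r$ are a nonempty open subset of the vector space $(M/C^{\oplus r})^r$.
\item The orbit $G_rM$ consists of the points of $Z_r(O)$ isomorphic to $M$, and
$$\dim G_rM=\dim_\kk \bigl(\Mat_r(\tO)/\End_O(M)\bigr).$$
\end{itemize}
In particular, $\eps_r(O)\ge 0$.
\end{lemma}

\begin{proof}
For each maximal ideal $\mathfrak{n}$ of $\tO$, the map $M\to(\tO/\mathfrak{n})^r=\kk^r$ is surjective. So the tuples which give a basis modulo $\mathfrak{n}$ form a nonempty open set. There are finitely many $\mathfrak{n}$, and the first claim follows.

A homomorphism between two points of $Z_r(O)$ extends uniquely to an endomorphism of $\tO^r$. Hence orbits are isomorphism classes. The stabilizer of $M$ is a nonempty open subset of $\End_O(M)/\Mat_r(C)$, which gives the dimension of the orbit. For $M=O^r$ this dimension is $r^2\delta$.
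\end{proof}

For a $\kk\lbrack\!\lbrack t\rbrack\!\rbrack$--module $N$ of finite length, call the numbers $\dim_\kk t^{l-1}N/t^lN$, $l\ge1$, the \emph{layers} of $N$. They form a non--increasing sequence with sum $\dim_\kk N$. The next lemma is standard.

\begin{lemma}\label{L:quot}
Let $N$ have layers $n_l$. The submodules $L\subseteq N$ such that $N/L$ has prescribed layers $j_l$ form a set of dimension at most $\sum_l j_l(n_l-j_l)$. This set is empty unless $j_l\le n_l$ for all $l$.
\end{lemma}

\begin{proof}
Let $Q$ be the module with layers $j_l$. The surjections $N\to Q$ form an open subset of $\Hom(N,Q)$, a space of dimension $\sum n_lj_l$. The surjections with a given kernel form a free orbit of $\Aut(Q)$, a group of dimension $\sum j_l^2$. Finally, a surjection $N\to Q$ maps $t^{l-1}N/t^lN$ onto $t^{l-1}Q/t^lQ$.
\end{proof}

Define a function on the non--negative integers by
$$
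\psi_r(0)=0\quad\mbox{and}\quad \psi_r(\lambda)=\fl{\frac{r^2(\lambda-1)^2}{4}}=\fl{\frac{r^2(\lambda+1)^2}{4}}-r^2\lambda\quad\mbox{for }\lambda\ge1.
$$

\begin{theorem}\label{T:local}
Let $t\in\idm$ satisfy $t\tO=\idm\tO$, and let $\lambda_1\ge\lambda_2\ge\dots$ be the layers of $\tO/O$. Then $\lambda_1=m-1$, $\sum_l\lambda_l=\delta$ and
$$
\eps_r(O)\le\sum_l\psi_r(\lambda_l).
$$
\end{theorem}

\begin{proof}
We have $O+t\tO=\kk+\idm\tO$, whence $\lambda_1=m-1$. Put $c=\dim_\kk\tO/C$, fix $j$ with $Z^j_r(O)\ne\emptyset$ and consider the variety
$$
Y=\bigl\{(M,u)\in Z_r^j(O)\times G_r \,\big|\, \mbox{the columns of $u$ lie in } M/C^{\oplus r}\bigr\}.
$$
By Lemma \ref{L:orbits}, every fibre of $Y\to Z_r^j(O)$ is nonempty of dimension $r(rc-j)$. On the other hand, the map $(M,u)\mapsto(u^{-1}M,u)$ identifies $Y$ with $Y_0\times G_r$, where $Y_0$ is the variety of $O$--submodules of codimension $j$ in $(\tO/O)^r$. As $\dim G_r=r^2c$, we obtain
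$$
\dim Z_r^j(O)=rj+\dim Y_0.
$$
The points of $Y_0$ are stable under $t$, and $(\tO/O)^r$ has layers $r\lambda_l$. By Lemma \ref{L:quot}, there are integers $0\le j_l\le r\lambda_l$ with sum $j$ such that
$$
\dim Z_r^j(O)\le rj+\sum_l j_l(r\lambda_l-j_l)=\sum_l j_l\bigl(r(\lambda_l+1)-j_l\bigr).
$$
The $l$--th summand vanishes if $\lambda_l=0$. Otherwise it is at most $\lfloor r^2(\lambda_l+1)^2/4\rfloor$. In both cases it is at most $r^2\lambda_l+\psi_r(\lambda_l)$, and summation over $l$ gives the result.
\end{proof}

\begin{lemma}\label{L:convex}
The function $\psi_r$ is convex and non--decreasing. Let $p\ge1$ and $g=ap+b$ with $0\le b<p$. If $\lambda_i$ are integers with $0\le\lambda_i\le p$ and $\sum\lambda_i\le g$, then
$$\sum_i\psi_r(\lambda_i)\le a\psi_r(p)+\psi_r(b).$$
\end{lemma}

\begin{proof}
We have $\psi_r(0)=\psi_r(1)=0\le\psi_r(2)$. For $\lambda\ge2$, the second difference of $\psi_r$ at $\lambda$ is $r^2/2$ if $r$ is even and $(r^2\pm1)/2$ if $r$ is odd. This proves the first claim.

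For the second, add parts equal to $1$ until $\sum\lambda_i=g$. If $0<\lambda_i\le\lambda_k<p$ with $i\ne k$, replace these two parts by $\lambda_i-1$ and $\lambda_k+1$. By convexity, the sum $\sum\psi_r(\lambda_i)$ does not decrease. The process ends with $a$ parts equal to $p$ and one part equal to $b$.
\end{proof}

\noindent
Taking $p=g=\delta(O)$ and using additivity, we get the following.

\begin{corollary}\label{C:local}
Every curve singularity $O$, local or not, satisfies $\eps_r(O)\le\psi_r\bigl(\delta(O)\bigr)$.
\end{corollary}

\section{Lattices and the chain of endomorphism rings}\label{S:chain}

For a local singular $O$, put $O^\sharp=\End_O(\idm)$. We have $O\subsetneq O^\sharp\subseteq\tO$ and $O^\sharp=\Hom_O(\idm,O)$; see \cite[Proposition 2.1]{bdg}. Applying this operation repeatedly to all singular local factors, one reaches $\tO$ in finitely many steps. Chains of this kind were used in \cite{koe,bdg} to construct orders of finite global dimension. We compute how the excess changes along the chain in two situations.

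\begin{theorem}\label{T:Gorstep}
Let $O$ be local, singular and Gorenstein. Then
$$
\eps_r(O)=\max_{0\le b\le r}\bigl(\eps_b(O^\sharp)-b^2\bigr).
$$
\end{theorem}

\begin{proof}
The functor $N\mapsto N^*=\Hom_O(N,O)$ is a duality on finitely generated torsion free $O$--modules, and it preserves the colength of an inclusion \cite{bass}. In particular, $\dim_\kk\tO/C=2\delta$ and $\delta(O^\sharp)=\delta-1$. We also recall an observation of Bass \cite[Section 7]{bass}. If $N$ has no free summand, then $N^*=\Hom_O(N,\idm)$ is an $O^\sharp$--module, and hence so is $N=N^{**}$.

Therefore every point of $Z_r(O)$ is isomorphic to $O^a\oplus N$ with $a+b=r$ and $N\in Z_b(O^\sharp)\subseteq Z_b(O)$. By Lemma \ref{L:orbits}, $Z_r(O)$ is the union of the images of the morphisms
$$
\mu_b\colon G_r\times Z_b(O^\sharp)\longrightarrow Z_r(O),\qquad(\gamma,N)\mapsto\gamma(O^a\oplus N).
$$
Each nonempty fibre of $\mu_b$ is a translate of the fibre over some $M=O^a\oplus N$. By the Krull--Schmidt theorem, the latter projects onto the orbit $G_bN$, and the fibres of this projection are cosets of the stabilizer of $M$. Thus
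$$
\dim\mu_b^{-1}(M)=\dim G_r-\dim G_rM+\dim G_bN.
$$
Let $j$ be the colength of $N$ in $\tO^b$. Then $N^*$ contains $(\tO^b)^*=C^{\oplus b}$ with colength $j$, so it has colength $2\delta b-j$ in $\tO^b$. Writing $\End_O(M)$ in block form and using Lemma \ref{L:orbits}, we find
$$
\dim G_rM-\dim G_bN=a^2\delta+aj+a(2\delta b-j)=(r^2-b^2)\delta.
$$
This number does not depend on $N$. Hence the image of $\mu_b$ has dimension
$$
(r^2-b^2)\delta+d_b(O^\sharp)=r^2\delta+\eps_b(O^\sharp)-b^2. \qedhere
$$
\end{proof}

\begin{corollary}\label{C:Gorlocal}
If $O$ is local and Gorenstein, then $\eps_r(O)\le\max\bigl(0,\lfloor r^2\delta(\delta-4)/4\rfloor\bigr)$.
\end{corollary}

\begin{proof}
For $\delta\le1$ the excess is zero by Corollary \ref{C:local}. For $\delta\ge2$ the same corollary gives
$\eps_b(O^\sharp)-b^2\le\psi_b(\delta-1)-b^2=\lfloor b^2\delta(\delta-4)/4\rfloor$.
\end{proof}

\begin{definition}
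Regular rings are \emph{Arf}. A local singular ring $O$ is \emph{Arf} if $\idm=tO^\sharp$ for some $t\in\idm$ and all local factors of $O^\sharp$ are Arf. Its \emph{multiplicities} $m_i\ge2$ are the multiplicity of $O$ together with the multiplicities, in this recursive sense, of the singular local factors of $O^\sharp$.
\end{definition}

When $\idm=tO^\sharp$, the ring $O^\sharp$ is the blow--up of $\idm$. So the $m_i$ are the multiplicities of the infinitely near singular points. The definition agrees with the usual one by a theorem of Lipman \cite[Theorem 2.2]{lip}.

\begin{theorem}\label{T:Arf}
Let $O$ be a local singular Arf ring with multiplicities $m_i$. Then
$$
d_r(O)=\sum_i\fl{\frac{r^2m_i^2}{4}}\quad\mbox{and}\quad\eps_r(O)=\sum_i\psi_r(m_i-1).
$$
\end{theorem}

\begin{proof}
Let $m$ be the multiplicity of $O$ and $w=\lceil rm/2\rceil$. We prove the first formula by induction on $\delta$, together with the following claim:
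\begin{itemize}
\item[$(*)$] $Z_r(O)$ has a constructible subset of dimension $d_r(O)$ whose points are modules generated by $w$ elements.
\end{itemize}
Let $M\in Z_r(O)$ and $N=O^\sharp M\in Z_r(O^\sharp)$. Then $\idm M=tN$, so $M$ is determined by $N$ and the subspace $W=M/tN$ of $N/tN$. Conversely, since $O=\kk+tO^\sharp$, every subspace $W\subseteq N/tN$ which generates $N/tN$ over $O^\sharp$ arises in this way. As $N$ has finite colength in $\tO^r$, we have $\dim_\kk N/tN=\dim_\kk\tO^r/t\tO^r=rm$. We obtain a bijective morphism onto $Z_r(O)$ from an open subset of the relative Grassmannian of a vector bundle of rank $rm$ on $Z_r(O^\sharp)$. Hence
\begin{equation}\label{E:step}
d_r(O)\le d_r(O^\sharp)+\lfloor r^2m^2/4\rfloor.
\end{equation}

The local factors of $O^\sharp$ have multiplicity at most $m$, because $t$ lies in the radical of $O^\sharp$. Apply $(*)$ to the singular factors, and note that $r\le w$ for the regular ones. This gives a constructible subset of $Z_r(O^\sharp)$ of dimension $d_r(O^\sharp)$ whose points $N$ are generated by $w$ elements over $O^\sharp$. For each such $N$, the generating subspaces $W$ of dimension $w$ form a nonempty open set of dimension $w(rm-w)=\lfloor r^2m^2/4\rfloor$. So \eqref{E:step} is an equality. The resulting modules satisfy $M/\idm M=W$, which proves $(*)$.

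Finally, $\dim_\kk O^\sharp/O=\dim_\kk O^\sharp/tO^\sharp-1=m-1$. Thus $\delta=\sum(m_i-1)$, and the second formula follows from the first.
\end{proof}

\begin{example}\label{E:basic}
Suppose $O=\kk+\idm\tO$ and $m\ge2$. Equivalently, $\delta=m-1\ge 1$. The union of the coordinate axes in $\mathbb{A}^m$ and the ring $\kk+u^m\kk\lbrack\!\lbrack u\rbrack\!\rbrack$ are of this form. Then $O^\sharp=\tO$, the ring $O$ is Arf and $\eps_r(O)=\psi_r(m-1)$. So Corollary \ref{C:local} is sharp for every $\delta$ and $r$.
\end{example}

\section{Torsion free sheaves in the projective setting}\label{S:global}

Let $X$ be an integral projective curve of arithmetic genus $g\ge2$, let $\nu\colon\tX\to X$ be its normalization and $\tilde g$ the genus of $\tX$. For $x\in X$ write $O_x$ for the completed local ring, so that $g=\tilde g+\sum_x\delta(O_x)$. The next proposition rests on the well--known description of torsion free sheaves by bundles on $\tX$ with gluing data; see \cite{re1,bh}.

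\begin{proposition}\label{P:global}
For all $r$ and $d$ we have
$$
\dim\kM_X(r,d)=r^2(g-1)+\sum_{x\in X}\eps_r(O_x).
$$
Moreover, $\dim M^s_X(r,d)\le\dim\kM_X(r,d)+1$, with equality for $r=1$.
\end{proposition}

\begin{proof}
Let $\kP$ be the stack of pairs $(\kE,\kF)$, where $\kE$ is a vector bundle of rank $r$ on $\tX$ and $\kF\subseteq\nu_*\kE$ is a subsheaf of degree $d$ which generates $\nu_*\kE$ over $\nu_*\kO_{\tX}$. In families, we require $\nu_*\kE/\kF$ to be flat. Fix the colengths $j_x$ of $\kF$ at the singular points; there are finitely many choices. The degree of $\kE$ is then fixed. The corresponding part of $\kP$ is a fibre bundle with fibre $\prod_xZ_r^{j_x}(O_x)$ over the stack of bundles of this degree, which is smooth of dimension $r^2(\tilde g-1)$. Hence
$$
\dim\kP=r^2(\tilde g-1)+\sum_xd_r(O_x)=r^2(g-1)+\sum_x\eps_r(O_x).
$$
The morphism $\kP\to\kM_X(r,d)$, $(\kE,\kF)\mapsto\kF$, is an equivalence on the groupoids of geometric points, with inverse given by $\kE=\nu^*\kF/\mathrm{torsion}$. It is of finite type, since a bounded family of sheaves $\kF$ gives a bounded family of bundles $\kE$. So the two stacks have the same dimension.

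Stable sheaves form an open substack which is a $\mathbb{G}_m$--gerbe over $M^s_X(r,d)$, and every torsion free sheaf of rank one is stable. This gives the last statement.
\end{proof}

\noindent
Together with Theorem \ref{T:Arf}, this yields an exact formula.

\begin{corollary}\label{C:Arf}
If all rings $O_x$ are Arf, and $m_i$ runs through the multiplicities of all the singular ones, then
$\dim\kM_X(r,d)=r^2(g-1)+\sum_i\lfloor r^2(m_i-2)^2/4\rfloor$.
\end{corollary}

Recall that any finite collection of local curve singularities is the collection of singularities of an integral curve with normalization $\mathbb{P}^1$ \cite[Chapter IV]{serre}. We use this to show that our bounds are attained.

\begin{theorem}\label{T:mult}
Let $m\ge2$ and $g=a(m-1)+b$ with $0\le b<m-1$. If all points of $X$ have multiplicity at most $m$, then
$$
\dim\kM_X(r,d)\le r^2(g-1)+a\psi_r(m-1)+\psi_r(b).
$$
For all $g$ and $m$ there is such a curve for which equality holds for all $r$ and $d$.
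\end{theorem}

\begin{proof}
Take the layers from Theorem \ref{T:local} for all singular points together. Each of them is at most $m-1$, and their sum is $g-\tilde g\le g$. The inequality follows from Theorem \ref{T:local}, Lemma \ref{L:convex} and Proposition \ref{P:global}. For equality, take a rational curve whose singularities are as in Example \ref{E:basic}: $a$ points of multiplicity $m$ and, if $b>0$, one point of multiplicity $b+1$.
\end{proof}

\noindent
The following is our main result.

\begin{theorem}\label{T:main}
For every integral projective curve $X$ of arithmetic genus $g\ge2$ and all $r$ and $d$,
\begin{equation}\label{E:main}
\dim M^s_X(r,d)\le\dim\kM_X(r,d)+1\le r^2(g-1)+1+\fl{\frac{r^2(g-1)^2}{4}}.
\end{equation}
\begin{itemize}
\item If $X$ has a point of multiplicity $g+1$, both inequalities are equalities.
\item If $X$ has no such point and $(r,g)\ne(1,2)$, the second inequality is strict.
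\end{itemize}
In particular, the maximum of $\dim\overline{J}(X)$ is $\lfloor(g+1)^2/4\rfloor$.
\end{theorem}

\begin{proof}
A point of multiplicity $m$ satisfies $m-1\le\delta\le g$. So \eqref{E:main} follows from Proposition \ref{P:global} and Theorem \ref{T:mult} with $m=g+1$. If all multiplicities are at most $g$, the same theorem with $m=g$ replaces the last term $\psi_r(g)$ by $\psi_r(g-1)$. This is strictly smaller unless $(r,g)=(1,2)$.

Now let $x\in X$ have multiplicity $m=g+1\ge3$. Then $\tX=\mathbb{P}^1$, the point $x$ is the only singularity, and $O_x$ is as in Example \ref{E:basic}. We have to produce enough stable sheaves. Let $D$ be the scheme--theoretic fibre of $\nu$ over $x$; it has degree $m$. Put
$$
w=\lceil rm/2\rceil,\qquad\alpha=w/r>1,\qquad\beta=m-\alpha\ge1.
$$
Let $\kE$ be a direct sum of $r$ line bundles on $\mathbb{P}^1$ whose degrees differ by at most one, and let $V=H^0(\kE|_D)$. For a subspace $W\subset V$ of dimension $w$, put $\kF_W=\ker(\nu_*\kE\to V/W)$. Then $\chi(\kF_W)=\chi(\kE)-r\beta$, and we choose $\deg\kE$ so that $\kF_W$ has degree $d$. We claim that $\kF_W$ is stable for general $W$.

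A saturated subsheaf of $\kF_W$ of rank $r'$, with $0<r'<r$, has the form $\kF'=\kF_W\cap\nu_*\kE'$ for a subbundle $\kE'\subset\kE$ of rank $r'$. Set $r''=r-r'$ and $V'=H^0(\kE'|_D)\subset V$, and put
$$
s=\dim(W\cap V'),\qquad y=\frac{r'}{r}\chi(\kE)-\chi(\kE'),\qquad z=s-r'\alpha.
$$
Since $\chi(\kF')=\chi(\kE')-r'm+s$, we get $\chi(\kF')-\frac{r'}{r}\chi(\kF_W)=z-y$. Thus $\kF'$ violates stability precisely when $z\ge y$.

The degree of a line bundle summand of $\kE'$ exceeds that of a line bundle summand of $\kE/\kE'$ by at most one. Hence $\Ext^1(\kE',\kE/\kE')=0$, and the subbundles with given $r'$ and $y$, if there are any, form a variety of dimension
$$
\chi(\kE',\kE/\kE')=r'r''+ry\ge0.
$$
So if $z\ge y$, then $z\ge-r'r''/r$, and both $r'+z$ and $r''+z$ are positive. For a fixed $\kE'$, the subspaces $W$ with $\dim(W\cap V')=s$, if there are any, have codimension $s(rm-w-r'm+s)$ in the Grassmannian. This number equals
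$$
(r'\alpha+z)(r''\beta+z)>(r'+z)(r''+z)=r'r''+rz+z^2\ge r'r''+ry.
$$
Therefore the subspaces $W$ which are destabilized with given $(r',y,s)$ lie in a proper closed subset. Only finitely many triples occur, because $-r'r''/r\le y\le z\le r'm$. This proves the claim.

A general $W$ also generates $V$ over $\kO_D$, since $w\ge r$. For such subspaces, $\kF_W\cong\kF_{W'}$ if and only if $W$ and $W'$ lie in one orbit of $\Aut(\kE)/\kk^*$, a group of dimension $r^2-1$. Hence
$$
\dim M^s_X(r,d)\ge w(rm-w)-r^2+1=\lfloor r^2(g+1)^2/4\rfloor-r^2+1,
$$
which is the right hand side of \eqref{E:main}.
\end{proof}

\begin{theorem}\label{T:Gor}
If $X$ is Gorenstein, then
$$
\dim\kM_X(r,d)\le r^2(g-1)+\max\left(0,\fl{\frac{r^2g(g-4)}{4}}\right).
$$
For every $g\ge2$ there is a Gorenstein curve for which equality holds for all $r$ and $d$.
\end{theorem}

\begin{proof}
Write $\delta_x=\delta(O_x)$. By Corollary \ref{C:Gorlocal}, only points with $\delta_x>4$ contribute to the excess. If there are such points, the sum of $\delta_x(\delta_x-4)$ over them is at most $g(g-4)$. Now apply Proposition \ref{P:global}.

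For equality, let $O\subset\kk\lbrack\!\lbrack u\rbrack\!\rbrack$ be the ring of series involving only the exponents
$$0,\quad g,\ g+1,\ \dots,\ 2g-2,\quad 2g,\ 2g+1,\ \dots$$
It has $\delta=g$ and conductor $(u^{2g})$, so it is Gorenstein. It is contained in $O'=\kk+u^g\kk\lbrack\!\lbrack u\rbrack\!\rbrack$, whence $d_r(O)\ge d_r(O')=\lfloor r^2g^2/4\rfloor$. Since also $\eps_r(O)\ge0$, a rational curve with this single singularity attains the bound.
\end{proof}

\section{An arithmetic application}\label{S:arith}

In this section $K$ is a number field of degree $n\ge2$ and $\tO$ is its ring of integers. For an order $O\subseteq\tO$, the isomorphism classes of nonzero ideals of $O$ form a finite monoid; see \cite{mar}. Let $H(O)$ be its cardinality. For monogenic orders the local lattice counts below are orbital integrals, which were studied by Yun \cite{yun}. Here $O$ is arbitrary.

\begin{theorem}\label{T:arith}
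Put $\kappa=\lfloor n^2/4\rfloor/(n-1)$.
\begin{itemize}
\item For every $\eta>0$ there is a constant $A=A(n,\eta)$ such that all orders $O$ satisfy
$$H(O)\le A\,H(\tO)\,[\tO:O]^{\kappa+\eta}.$$
\item For every $\eta>0$, infinitely many orders $O$ of $K$ satisfy $H(O)\ge[\tO:O]^{\kappa-\eta}$.
\end{itemize}
\end{theorem}

\begin{proof}
A subscript $p$ denotes $p$--adic completion. Let $z_p$ be the number of $O_p$--submodules $M\subseteq\tO_p$ with $\tO_pM=\tO_p$. Every ideal class of $O$ contains a fractional ideal $I$ such that $\tO I$ belongs to a fixed set of representatives of the class group of $\tO$. These representatives are locally principal, so $H(O)\le H(\tO)\prod_pz_p$. Write $[\tO_p:O_p]=p^\delta$, and note that $z_p=1$ if $\delta=0$. By the standard bound for the divisor function, it suffices to show that
\begin{equation}\label{E:zp}
z_p\le A_0(n)\,(\delta+1)^np^{\kappa\delta}.
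\end{equation}

We follow the proof of Theorem \ref{T:local}. For small $p$ the module $M$ need not contain a unit, so we use elements of bounded valuation instead. Write $\tO_p=\prod_iR_i$, where the $R_i$ are discrete valuation rings with uniformizers $\pi_i$. Let $s\ge1$ be minimal with $p^s\ge2n$, and put
$$
U=\bigl\{u\in\tO_p\,\big|\,u_i\notin\pi_ip^{s-1}R_i\mbox{ for all }i\bigr\}.
$$
If $M$ is counted by $z_p$, its projection to $R_i$ contains a unit, whose class in $R_i/\pi_ip^{s-1}R_i$ has additive order $p^s$. So the $i$--th condition fails on a subgroup of $M$ of index at least $2n$. Hence at least half of $M$ lies in $U$, with respect to the Haar probability measure on $\tO_p$. This gives
$$
z_p\le2\int_U\ \sum_{M\ni u}[\tO_p:M]\,du\le2\max_{u\in U}\sigma(\tO_p/uO_p),
$$
where $\sigma(N)=\sum_{L}[N:L]$ is the sum over all subgroups $L$ of a finite abelian group $N$.

For $u\in U$ we have $p^{s-1}\tO_p\subseteq u\tO_p$. So $N=\tO_p/uO_p$ contains $N_0=u\tO_p/uO_p\cong\tO_p/O_p$ with index at most $B=(2n)^n$. The group $N_0$ is generated by $n-1$ elements. The subgroups $L\subseteq N$ with given $L_0=L\cap N_0$ and given image $\bar L$ in $N/N_0$ are at most $|\Hom(\bar L,N_0/L_0)|\le B^n$ in number, and each satisfies $[N:L]\le B[N_0:L_0]$. Therefore $\sigma(N)\le2^BB^{n+1}\sigma(N_0)$.

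Define layers as in Section \ref{S:local}, with $p$ in place of $t$. Let $\lambda_l\le n-1$ be the layers of $N_0$, and let $Q$ be a quotient of $N_0$ with layers $j_l$. Then $|\Hom(N_0,Q)|=p^{\sum\lambda_lj_l}$, and by \cite[II.1.6]{mac},
$$
|\Aut(Q)|=p^{\sum j_l^2}\prod_l\prod_{i=1}^{j_l-j_{l+1}}(1-p^{-i})\ge2^{-n}p^{\sum j_l^2}.
$$
So the subgroups with quotient isomorphic to $Q$ contribute at most $2^np^{\sum j_l(\lambda_l+1-j_l)}$ to $\sigma(N_0)$. By convexity of $\psi_1$,
$$j_l(\lambda_l+1-j_l)\le\lambda_l+\psi_1(\lambda_l)\le\lambda_l\Bigl(1+\frac{\psi_1(n-1)}{n-1}\Bigr)=\kappa\lambda_l.$$
There are at most $(\delta+1)^n$ isomorphism types of $Q$, and \eqref{E:zp} follows.

\smallskip
For the lower bound, let $f$ be the product of the primes $p\le x$ which split completely in $K$. By the Chebotarev density theorem, $\log f\gg x$ as $x\to\infty$. Take $O=\mathbb{Z}+f\tO$, an order of index $f^{n-1}$. For each $p\mid f$, choose a subspace $W_p\subset\tO/p\tO=\mathbb{F}_p^n$ which is the graph of an $\lfloor n/2\rfloor\times\lceil n/2\rceil$ matrix without zero entries. The preimage $I\subset\tO$ of $\prod W_p$ is an $O$--module with $\tO I=\tO$. The number of modules obtained in this way is
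$$
\prod_{p\mid f}(p-1)^{\lfloor n^2/4\rfloor}=f^{\lfloor n^2/4\rfloor-o(1)}.
$$
An isomorphism between two of them is multiplication by a unit of $\tO$. The unit group is generated by $n$ elements, so its image in $(\tO/f\tO)^*$ has order at most $\Lambda^n$, where $\Lambda=\mathrm{lcm}\{p-1: p\mid f\}$. It remains to check that $\log\Lambda=o(x)$.

We have $\log\Lambda=\sum\log\ell$, where the sum runs over the prime powers $\ell^a$ dividing some $p-1$. Fix $y>1$. The terms with $\ell^a\le x/y$ contribute $O(x/y)$ by Chebyshev's bound, and those with $a\ge2$ contribute $o(x)$. For each remaining prime $\ell$, there is $k<y$ such that $k\ell+1$ is prime. By Brun's sieve \cite{hr}, there are $O_y(x/\log^2x)$ such primes $\ell\le x$, so they contribute $o(x)$. As $y$ is arbitrary, the proof is complete.
\end{proof}

\section{The excess of some monomial singularities}

We write $\langle a_1,\dots,a_e\rangle$ for the ring $\kk\lbrack\!\lbrack u^{a_1},\dots,u^{a_e}\rbrack\!\rbrack$.

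\begin{example}
The ring $\langle3,4,5\rangle$ has excess $\lfloor r^2/4\rfloor$, which vanishes in rank one only. The ring $O=\langle4,5,6\rangle$ is Gorenstein with $\delta=4$, so $\eps_r(O)=0$ for all $r$ by Corollary \ref{C:Gorlocal}. Thus a non--planar singularity can have zero excess in every rank.
\end{example}

\begin{example}
The ring $O=\langle4,6,9,11\rangle$ is Arf with multiplicities $4,2,2$. Hence $\delta=5$ and $\eps_r(O)=r^2$. The layers of $\tO/O$ with respect to $t=u^4$ are $3,2$, so Theorem \ref{T:local} gives the bound $r^2+\lfloor r^2/4\rfloor$. For this ring, the bound is an equality in rank one only.
\end{example}

\begin{example}
Let $X$ have geometric genus $2$ and two singular points, of types $\langle4,6,9,11\rangle$ and $\langle5,6,7,8\rangle$. The second one is the ring from the proof of Theorem \ref{T:Gor} with $\delta=5$, and its excess is $\lfloor5r^2/4\rfloor$. Then $g=12$ and
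$$
\dim\kM_X(r,d)=12r^2+\lfloor5r^2/4\rfloor,\qquad\dim\overline{J}(X)=14.
$$
\end{example}

\end{document}
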